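\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{The cover pebbling theorem for goals with zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A pebbling move takes two pebbles from a node of a graph and puts one on
a neighbour. The cover pebbling theorem says that if the goal asks for at
least one pebble on every node, then the worst initial distribution is a
single pile. We extend the theorem to arbitrary goals, with an explicit
error term. The error vanishes for positive goals and, more generally,
for goals that have $k$ zeros and ask for at least $1+k/2$ pebbles on
each boundary node. In these cases we prove more: every unsolvable
distribution is a convex combination of unsolvable piles. The boundary is
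exactly the part of the graph where positivity is needed for this
conclusion. The product formula extends as well. Finally, we construct a
graph in which two given nodes are harder to pebble than any one node
twice. This disproves the Weak and Strong Target Conjectures.
\end{abstract}
\maketitle

\subsection*{Introduction}\noindent
Graph pebbling is a transport problem with a heavy toll: of two pebbles
sent along an edge, only one arrives. A goal prescribes how many pebbles
each node should receive, and one asks how large a supply is enough, no
matter where an adversary puts it.

The answer depends very much on the goal. One pebble on one node gives
the pebbling number of Chung \cite{chung}, which is hard to compute.
Goals that are positive on every node were introduced by Crull et
al.~\cite{crull}. For these, Sj\"ostrand \cite{sjostrand} and,
independently, Vuong and Wyckoff \cite{vuong} proved that the adversary
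can do no better than to use a single pile. This is the cover pebbling
theorem. Analogues for other games have since been proved \cite{haynes}
or conjectured \cite{csernak}, and the theorem is known to fail if the
toll depends on the edge \cite{hhhgraham}.

Vuong and Wyckoff already pointed to the problem of goals with zeros.
Adauto, Bardenova, Bidav and Hurlbert \cite{adauto} have solved it for
trees. For $t$ pebbles on a single node, Hoffmann, Matou\v{s}ek, Okamoto
and Zumstein \cite{hoffmann} showed that the answer is eventually linear
in $t$. For general graphs and goals, the main proposal has been the
{\em Weak Target Conjecture} of Herscovici, Hester and Hurlbert
\cite[Conjecture 3.1]{hhh}: among goals of a given size, a hardest one
is concentrated on a single node. Alc\'on and Hurlbert \cite{alcon}
sharpened it to the {\em Strong Target Conjecture}. The weak form has
been verified for trees, cycles, cubes, powers of paths and several other
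families; see \cite{adauto}.

Our main theorem applies to every goal on every graph and contains the
cover pebbling theorem as a special case. It weakens the hypothesis and
strengthens the conclusion, and we determine exactly which sets of nodes
can support a goal for which the stronger conclusion holds. At the end of
the paper we show that both target conjectures are false.

\subsection*{Shadows, prices and ample goals}\noindent
Graphs are finite, have at least two nodes, and may be directed or
undirected. An undirected edge counts as two opposite arcs. We assume
that every node can be reached from every other. We write $d(v,u)$ for
the distance from $v$ to $u$ and put $e(v)=\max_u d(v,u)$.

A {\em distribution} is a function $c$ from the nodes to the nonnegative
integers, and $|c|$ is the sum of its values. Fix a nonzero distribution
$w$, the {\em goal}. We call $c$ {\em solvable} if moves can turn it into
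a distribution that is at least $w$ on every node. The {\em $w$-cover
pebbling number} $\gamma_w$ is one more than the largest size of an
unsolvable distribution. As in \cite{sjostrand}, a distribution is {\em
simple} if it occupies at most one node, and a node $v$ is {\em fat} in
$c$ if $c(v)>w(v)$. The distribution with one pebble on each node is
denoted by $\one$.

A {\em price} is a positive real function $p$ on the nodes such that
$p(y)\le 2p(x)$ for every arc $xy$. The arc is {\em tight} if equality
holds. Every price satisfies
\begin{equation}\label{eq:price}
p(u)\le p(v)2^{d(v,u)}.
\end{equation}
Put $\ip pc=\sum_u p(u)c(u)$. No move increases $\ip pc$, and a move
preserves it exactly when its arc is tight. Using the price
$2^{d(v,\cdot)}$ we see that a simple distribution on $v$ is solvable if
and only if its size is at least the {\em cost}
$$\kappa_w(v)=\sum_u w(u)2^{d(v,u)}.$$

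Say that $u'$ lies {\em behind} $u$, seen from $v$, if
$d(v,u')=d(v,u)+d(u,u')$. For fixed $v$ this is a partial order. A {\em
shadow from $v$} is a set of nodes that contains everything behind each
of its members. The empty set and the set of all nodes are shadows. The
{\em deficit} of $w$ at $v$ is
$$\delta_w(v)=\max_X\ \sum_{u\in X}\bigl(1-w(u)\bigr)2^{d(v,u)}\ \ge 0,$$
where $X$ runs over the shadows from $v$. We call $w$ {\em ample} if all
its deficits are zero, that is, if on every shadow it costs at least as
much as $\one$ does.

Positive goals are ample, but an ample goal may vanish almost everywhere.
For example, a goal on a tree is ample as soon as it has at least two
pebbles on each leaf. Indeed, every node of a shadow $X$ from $v$ lies on
the path from $v$ to some leaf $s\in X$, and the sum of $2^{d(v,u)}$
along this path is less than $2\cdot2^{d(v,s)}$.

It is convenient to forget the order of the moves. A {\em plan} $m$
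assigns a nonnegative integer number of moves to each arc. Its effect
$\partial m(u)$ on a node $u$ is the number of moves into $u$ minus twice
the number of moves out of $u$. A plan {\em solves} $c$ if
$c+\partial m\ge w$, and it is {\em minimal} if it does so with the
fewest moves. The following is the well-known no-cycle lemma; see
\cite{moews,watson}.

\begin{lemma}\label{lem:plan}
A distribution is solvable if and only if some plan solves it. The arcs
used by a minimal plan contain no directed cycle, and each of them begins
a directed path of used arcs that ends at a node where $w$ is positive.
\end{lemma}
\begin{proof}
A successful sequence of moves gives a solving plan. Deleting one move
from each arc of a directed cycle adds one to the effect on each node of
the cycle. A move into a node with no demand and no outgoing move can
also be deleted. This proves the claims about minimal plans. Such a plan
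can be played by ordering the moves so that all moves into a node precede
all moves out of it.
\end{proof}

\subsection*{The cover pebbling theorem for arbitrary goals}\noindent
The deficits bound how much the adversary can gain by using more than one
pile.

\begin{theorem}\label{thm:main}
For every goal $w$ on a directed or undirected graph,
\begin{equation}\label{eq:bound}
\max_v\kappa_w(v)\ \le\ \gamma_w\ \le\
\max_v\Bigl(\kappa_w(v)+\bigl(1-2^{-e(v)}\bigr)\delta_w(v)\Bigr).
\end{equation}
If $w$ is ample, then $\gamma_w=\max_v\kappa_w(v)$, and every unsolvable
distribution $c$ has the following two properties. It remains unsolvable
when all its pebbles are put on a suitable fat node (on any node, if none
is fat), and
\begin{equation}\label{eq:simplex}
\sum_v\frac{c(v)}{\kappa_w(v)-1}\le1.
\end{equation}
\end{theorem}

Inequality \eqref{eq:simplex} says that the convex hull of the unsolvable
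distributions is the simplex spanned by the simple ones. So a single pile
is worst even if pebbles on different nodes are counted with arbitrary
nonnegative weights. For positive $w$, the theorem without
\eqref{eq:simplex} is the main theorem of \cite{sjostrand}.

The known proofs carry a pebble along a path by borrowing one pebble from
each inner node, and this is where positivity is used. We shall first
work towards $w-\one$, regarded as a function that may be negative, and
start borrowing only afterwards. The first stage adapts the primal--dual
method and the distance labels of network flow theory \cite{ahuja}. The
second stage is the next lemma, which is the argument of
\cite{sjostrand,vuong} run with a general price.

Note first that if $b$ is an integer function with $b\le\one$ and
$b\ne\one$, then \eqref{eq:price} gives
\begin{equation}\label{eq:flat}
\ip pb\le p(v)\bigl(\kappa_\one(v)-1\bigr)
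\end{equation}
for every price $p$ and every node $v$.

\begin{lemma}\label{lem:one}
Let $p$ be a price and let $b$ be a distribution that is unsolvable for
the goal $\one$. If $F=\{u: b(u)\ge2\}$ is nonempty, then
\eqref{eq:flat} holds for some $v\in F$.
\end{lemma}
\begin{proof}
We use induction on $|b|$. The function
$q(u)=\min_{f\in F}p(f)2^{d(f,u)}$ is a price. By \eqref{eq:price} we
have $q\ge p$, with equality on $F$. Take an empty node $t$, a node
$f\in F$ attaining the minimum for $t$, and a shortest path from $f$ to
$t$. All arcs of this path are tight for $q$. The path has a subpath from
a node of $F$ to an empty node whose inner nodes hold exactly one pebble
each. Play one move along each arc of the subpath in turn.

The resulting distribution $b'$ is smaller and still unsolvable, its set
$F'=\{u:b'(u)\ge2\}$ is contained in $F$, and
$\ip q{b'}=\ip qb\ge\ip pb$. Now
$\ip q{b'}\le q(v)(\kappa_\one(v)-1)$ for some $v\in F$, by induction if
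$F'$ is nonempty and by the remark before the lemma otherwise. Since
$q(v)=p(v)$, we are done.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The lower bound comes from simple distributions. For the rest, let $c$ be
unsolvable and let $\lambda$ be any price.

We shall maintain a price $p\ge\lambda$ and a plan $m$. Write
$$b=c+\partial m-w+\one,\qquad F=\{u:b(u)\ge2\}.$$
The function $b$ may have negative values. By Lemma \ref{lem:plan} it
never satisfies $b\ge\one$. The following condition will hold throughout:
{\em the plan $m$ uses only arcs that are tight for $p$, and every node
$f\in F$ is fat in $c$ and has $p(f)=\lambda(f)$.} We start with
$p=\lambda$ and $m=0$.

Say that there is a {\em step} from $x$ to $y$ if $xy$ is a tight arc or
if $m$ uses the arc $yx$. To {\em take} the step is to add a move on $xy$
in the first case, and to delete a move on $yx$ in the second. Either way
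$b(x)$ falls by $1$ or $2$, and $b(y)$ rises by $1$ or $2$. The {\em
level} $\ell(u)$ is the least number of steps leading from $F$ to $u$, or
$\infty$ if $u$ cannot be reached. As long as $F$ is nonempty and $b$ has
a negative value, we perform one of two operations.

\smallskip
(A) {\em If the set $T$ of nodes of infinite level is nonempty, multiply
$p$ on $T$ by the largest factor for which it remains a price.}

The set $T$ is disjoint from $F$, so some arc enters it. No such arc is
tight, so the factor is finite and greater than one. The plan uses no arc
entering $T$, since these are not tight, and no arc leaving $T$, since
that would give a step into $T$. Hence the condition is preserved. The
steps between nodes outside $T$ are unchanged and some arc entering $T$
becomes tight, so $T$ shrinks.

\smallskip
(B) {\em If all levels are finite, choose $t$ with $b(t)<0$ and take a
step to $t$ from a node $x$ of level $\ell(t)-1$.}

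Afterwards $b(t)\le1$, so no node joins $F$ and the condition is
preserved. The only step that can be created goes from $t$ to $x$, so no
level decreases. If no level changes, then the nonnegative integer
$\sum_u\max(0,-b(u))\,3^{\ell(u)}$ falls by at least
$3^{\ell(t)}-2\cdot3^{\ell(t)-1}>0$.

\smallskip
This process stops. Let $n$ be the number of nodes. An unbroken run of
operations (A) is finite because $T$ shrinks. An unbroken run of
operations (B) is finite because finite levels are less than $n$ and can
therefore change only finitely often during the run. Along a step the
price doubles or halves, so whenever (B) is performed, every value of $p$
has the form $2^j\lambda(f)$ with $f$ a node and $|j|<n$. There are
finitely many such functions $p$. Since (A) increases $p$ and (B) leaves
it alone, there are only finitely many runs.

We claim that the final $p$ and $b$ satisfy \eqref{eq:flat} for a node
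$v$ with $p(v)=\lambda(v)$. If $F$ was empty from the start, then
$p=\lambda$ and $b\le\one$, and any $v$ will do. If $F$ became empty in
the last operation, which was then of type (B), we again have $b\le\one$,
and we let $v$ be the last member of $F$. Otherwise $F$ is nonempty and
$b$ is a distribution. It is unsolvable for the goal $\one$, because
$b+\partial m'\ge\one$ would imply $c+\partial(m+m')\ge w$. So Lemma
\ref{lem:one} provides $v\in F$. This proves the claim, and $v$ is fat in
$c$ except in the first case.

Define $\theta$ by
$$p(u)=\bigl(1-\theta(u)\bigr)\lambda(v)2^{d(v,u)}.$$
By \eqref{eq:price} we have $0\le\theta<1$, and $\theta(u')\ge\theta(u)$
whenever $u'$ lies behind $u$ seen from $v$. Thus each set
$X_\tau=\{u:\theta(u)>\tau\}$ is a shadow from $v$. With
$\theta^*=\max_u\theta(u)$ we get
$$\sum_u\theta(u)(1-w(u))2^{d(v,u)}
=\int_0^{\theta^*}\sum_{u\in X_\tau}(1-w(u))2^{d(v,u)}\,d\tau
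\le\theta^*\delta_w(v).$$
Since $m$ uses only tight arcs, $\ip p{\partial m}=0$. Therefore
\begin{align}
\ip\lambda c\le\ip pc&=\ip pb+\ip p{w-\one}\notag\\
&\le\lambda(v)\Bigl(\kappa_\one(v)-1
 +\sum_u(1-\theta(u))(w(u)-1)2^{d(v,u)}\Bigr)\notag\\
&\le\lambda(v)\bigl(\kappa_w(v)-1+\theta^*\delta_w(v)\bigr).
\label{eq:master}
\end{align}

First take $\lambda=\one$. Then $p\ge\one$, so $\theta^*\le1-2^{-e(v)}$,
and \eqref{eq:master} gives the upper bound in \eqref{eq:bound}. For
ample $w$ it gives $|c|<\kappa_w(v)$, which is the statement about fat
nodes.

Finally, let $w$ be ample. The shadow consisting of all nodes shows that
$\kappa_w\ge\kappa_\one>1$. Inequality \eqref{eq:simplex} is
\eqref{eq:master} for $\lambda=1/(\kappa_w-1)$, so it remains to check
that this is a price. As costs are integers, we need
$\kappa_w(x)<2\kappa_w(y)$ for each arc $xy$. Now $d(x,u)\le d(y,u)+1$
for all $u$, and the inequality is strict if $u$ lies behind $x$ seen
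from $y$. These nodes $u$ form a nonempty shadow, so $w$ is positive on
at least one of them.
\end{proof}

\subsection*{Where the goal may vanish}\noindent
Following Chartrand, Erwin, Johns and Zhang \cite{chartrand}, call $z$ a
{\em boundary node of $v$} if no arc leads from $z$ to a node farther
from $v$. Equivalently, no other node lies behind $z$ seen from $v$. The
{\em boundary} of the graph consists of the boundary nodes of all $v$. A
tree has its leaves as boundary, and a rectangular grid has its four
corners.

\begin{theorem}\label{thm:boundary}
Let $w$ be a goal with $|w|\ge2$ that vanishes on exactly $k$ nodes.
\begin{enumerate}
\item[(a)] If $w\ge1+k/2$ on the boundary, then $w$ is ample.
\item[(b)] If $w$ vanishes somewhere on the boundary, then some
unsolvable distribution violates \eqref{eq:simplex}.
\item[(c)] If $w$ is positive on the boundary nodes of every $v$ that
maximizes $\kappa_w$, then $\gamma_{tw}=t\max_v\kappa_w(v)$ for all large
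integers $t$. Otherwise this holds for no $t\ge1$.
\end{enumerate}
In particular, a set of nodes is the support of a goal with $|w|\ge2$ for
which \eqref{eq:simplex} is valid if and only if it contains the
boundary.
\end{theorem}
\begin{proof}
(a) We show that $\delta_w(v)=0$ if $w\ge1+k/2$ on the boundary nodes of
$v$. Let $X$ be a nonempty shadow from $v$, and let $D$ be the largest
distance from $v$ to a node of $X$. The nodes of $X$ at distance $D$ are
boundary nodes of $v$, so the zeros of $w$ in $X$ are at distance at most
$D-1$. Hence
$$\sum_{u\in X}(1-w(u))2^{d(v,u)}\le k2^{D-1}-\tfrac k2\,2^D=0.$$

(b) Let $z$ be a boundary node of $v$ with $w(z)=0$; note that $z\ne v$.
Let $c$ have $\kappa_w(v)-1$ pebbles on $v$ and one on $z$. It violates
\eqref{eq:simplex}. Suppose that a plan $m$ solves $c$. Some move leaves
$z$, since otherwise $m$ would solve the pile on $v$ alone. For the price
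$p=2^{d(v,\cdot)}$ this move loses at least $p(z)$. Thus
$\ip p{c+\partial m}\le\kappa_w(v)-1<\ip pw$, a contradiction.

(c) We have $\kappa_{tw}=t\kappa_w$ and $\delta_{tw}\le\kappa_\one$. So
for large $t$ the upper bound in \eqref{eq:bound} for the goal $tw$ is
attained at a maximizer $v$ of $\kappa_w$. Under the hypothesis, the
proof of (a) gives $\delta_{tw}(v)=0$ once $t\ge1+k/2$. If the hypothesis
fails at a maximizer $v$, the proof of (b) gives a distribution of size
$t\kappa_w(v)$ that is unsolvable for $tw$.
\end{proof}

For $k=0$ the hypothesis of (a) holds for every positive goal. In general
a demand linear in $k$ cannot be avoided. To see this, take a clique on
the $k=2^j$ binary words of length $j\ge4$. Add $2j$ {\em outer} nodes
$(i,\varepsilon)$, and join $(i,\varepsilon)$ to the words whose $i$th
letter is $\varepsilon$. No word $z$ is a boundary node. Seen from
another word, $z$ has an outer neighbour at distance two. Seen from
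$(i,\varepsilon)$, either $z$ is at distance one and has a neighbour at
distance two, or it is at distance two and its neighbour
$(i,1-\varepsilon)$ is at distance three.

Let $w$ be $t$ on the outer nodes and zero on the words. The cost is
$(8j+1)t$ from an outer node and $6jt$ from a word. Now score $1$ for
each pebble on $(1,0)$, $2$ for each pebble on a word starting with $0$,
$4$ for each pebble on any other outer node, and $4\lfloor c(z)/2\rfloor$
for each word $z$ starting with $1$. No move increases the score, and the
goal scores $(8j-3)t$. So the distribution with $(8j-3)t-1$ pebbles on
$(1,0)$ and one on each word starting with $1$ is unsolvable. Hence
$\gamma_w\ge(8j-3)t+k/2$, which exceeds the maximal cost whenever
$t<k/8$.

\subsection*{The cover number for some goals with zeros}\noindent
The table lists a few values. Paths have at least two nodes, and in the
first four rows the goal is zero on all nodes not mentioned.

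\begin{center}
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|c|}
\hline
{\bf graph} & {\bf goal} & {\bf cover number}\\
\hline\hline
path on $n$ nodes & $2$ on each end & $2^n+2$\\
\hline
spider, $r\ge2$ legs of length $n$ & $2$ on each leaf & $2+2(r-1)4^n$\\
\hline
$n_1\times\cdots\times n_r$ grid & $2^r$ on each corner
 & $\prod_i(2^{n_i}+2)$\\
\hline
cylinder $P_n\Box C_{2r}$ & $2$ on each rim node & $3(2^n+2)(2^r-1)$\\
\hline
complete graph & any, with $k\ge1$ zeros & $2|w|+k-1$\\
\hline
\end{tabular}
\end{center}

\noindent
The first four goals are ample, by the example of trees and by Theorem
\ref{thm:product} below, so one only has to maximize the cost. The two
rows about trees can also be obtained from \cite{adauto}.

The last row shows that the upper bound in \eqref{eq:bound}, rounded
down, can be exact when the deficits are not zero. Here $e(v)=1$. If
$w(v)=0$ then $\kappa_w(v)=2|w|$ and $\delta_w(v)\le2k-1$. Otherwise
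$\kappa_w(v)\le2|w|-1$ and $\delta_w(v)\le2k$. Hence
$\gamma_w\le2|w|+k-1$. Conversely, put $2|w|-1$ pebbles on one zero of
$w$ and one pebble on each other zero. Score $\lfloor c(z)/2\rfloor$ for
each zero $z$ and $1$ for each pebble elsewhere. The score starts at
$|w|-1$ and never increases, so this distribution is unsolvable.

The upper bound is not always exact, and ampleness is not necessary for
the equality $\gamma_w=\max_v\kappa_w(v)$. One pebble on each end of a
long path is not an ample goal, but the equality holds for it by
\cite{adauto}.

\subsection*{Product graphs}\noindent
For goals $w_1$ and $w_2$ on graphs $G_1$ and $G_2$, let $w_1\Box w_2$ be
the goal $(u_1,u_2)\mapsto w_1(u_1)w_2(u_2)$ on the Cartesian product
$G_1\Box G_2$. Generalizing Graham's conjecture, Herscovici, Hester and
Hurlbert \cite{hhhgraham} conjectured that
$\gamma_{w_1\Box w_2}\le\gamma_{w_1}\gamma_{w_2}$ for all goals. Equality
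was proved for positive goals in \cite{sjostrand,vuong}, and it persists
for ample ones.

\begin{theorem}\label{thm:product}
If $w_1$ and $w_2$ are ample, then so is $w_1\Box w_2$, and
$$\gamma_{w_1\Box w_2}(G_1\Box G_2)=\gamma_{w_1}(G_1)\gamma_{w_2}(G_2).$$
\end{theorem}
\begin{proof}
Distances in the product are sums of distances in the factors. So if $X$
is a shadow from $(v_1,v_2)$ and we fix one coordinate, the other
coordinate runs through a shadow in its factor. Write
$\mu=2^{d(v_1,u_1)}2^{d(v_2,u_2)}$. Using first the ampleness of $w_2$
and then that of $w_1$, we get
$$\sum_{(u_1,u_2)\in X}w_1(u_1)w_2(u_2)\mu
\ \ge\sum_{(u_1,u_2)\in X}w_1(u_1)\mu
\ \ge\sum_{(u_1,u_2)\in X}\mu.$$
Thus $w_1\Box w_2$ is ample. Its cost from $(v_1,v_2)$ is
$\kappa_{w_1}(v_1)\kappa_{w_2}(v_2)$, and Theorem \ref{thm:main} applies
to all three goals.
\end{proof}

\subsection*{The target conjectures}\noindent
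From now on graphs are undirected. Let $\pi_t(G)$ be the maximum of
$\gamma_w$ over the simple goals $w$ of size $t$. The Weak Target
Conjecture \cite{hhh} asserts that $\gamma_w\le\pi_{|w|}(G)$ for every
goal $w$. The Strong Target Conjecture \cite{alcon} asserts that
$\gamma_w\le\pi_{|w|}(G)-s+1$ if $w$ is positive on $s$ nodes. Theorem
\ref{thm:main} proves the weak form for ample goals, since
$\kappa_w(v)\le|w|2^{\operatorname{diam}G}\le\pi_{|w|}(G)$. For general
goals both forms fail.

\begin{theorem}\label{thm:counter}
There is a connected graph $G$ with a goal $w$, consisting of one pebble
on each of two nodes, such that $\gamma_w>\pi_2(G)$.
\end{theorem}

We shall find a distribution that can put two pebbles on any one node but
cannot reach $w$. To make it the adversary's best choice, we let each of
its pebbles come from a gadget. The gadget can hold many more pebbles if
it is allowed to deliver one, but only a few more for each further pebble
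delivered. We use the standard fact that any $2^n$ pebbles on a path of
length $n$ can bring a pebble to a given end \cite{chung}.

Let $M=2^{11}-1$ and take nodes $x,y,a_1,\ldots,a_M$. Join each $a_i$ to
$x$ by a path of length $12$ and to $y$ by a path of length $11$, and
join $y$ to $x$ by a path of length $10$. These paths have no inner nodes
in common. Call the resulting graph $B_0$, and choose $L\ge4$ so that
$$U=2^{L+11}\ge\pi_1(B_0).$$
The gadget $B$ is obtained by attaching to each $a_i$ a pendant path with
$L$ new nodes, its {\em tail}. Every node of $B_0$ lies on a cycle of
length $33$ through $x$, so every node of $B$ is within distance $L+12$
of $x$.

The {\em yield} of a distribution on $B-x$ is the largest number of
pebbles that moves in $B$ can bring to $x$. Let $A$ be the largest size
of a distribution of yield at most one.

\begin{lemma}\label{lem:gadget}
A distribution of yield $0$ has at most $A-1023U$ pebbles. A distribution
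of yield $j\ge1$ has at most $A+6U(j-1)$ pebbles.
\end{lemma}
\begin{proof}
We first show that $A\ge M(2U-1)$. Put $2U-1$ pebbles on the far end of
each tail, and suppose that a minimal plan brings two pebbles to $x$. By
Lemma \ref{lem:plan}, no move leaves $x$ and all moves along a tail go
towards $B_0$. So each $a_i$ gets at most $2^{12}-1$ pebbles from its
tail. The inner nodes of the paths that form $B_0$ are initially empty.
By the same lemma, each of these paths is therefore either unused or
traversed from end to end in one direction, and the number of pebbles is
at least halved on each edge.

If $a_i$ sends pebbles to $y$, then it receives pebbles only from its
tail, so at most one arrives. Hence $y$ receives at most $M<2^{11}$
pebbles. It can deliver none to any $a_i$ and at most one to $x$. It
follows that every $a_i$ receives fewer than $2^{12}$ pebbles and
delivers none along its own path to $x$. So $x$ gets at most one pebble,
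a contradiction.

Now let $c$ have yield $j$, with $c_i$ pebbles on the $i$th tail and
$c_0$ pebbles on $B_0$. Any $2U$ pebbles from one of these $M+1$ parts
can bring a pebble to $x$. Thus
$j\ge\sum_{i=0}^M\lfloor c_i/(2U)\rfloor$ and
$$|c|\le2Uj+(M+1)(2U-1)\le A+2U(j+1).$$
This proves the claim for $j\ge2$, and for $j=1$ it holds by definition.

If $j=0$, then $c_0<U$ and every $c_i$ is at most $2U-1$. A tail with $U$
pebbles can bring one to $y$, and $1024$ pebbles on $y$ can bring one to
$x$. So at least $M-1023=1024$ tails hold at most $U-1$ pebbles, and
$|c|\le M(2U-1)-1024U+U\le A-1023U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Put $N=4U=2^{L+13}$. Take a cycle $s_1z_1s_2z_2s_3z_3s_4z_4$ of length
eight and two more nodes $u$ and $v$. Join $z_1$ and $z_3$ to $u$, and
$z_2$ and $z_4$ to $v$, by four {\em long paths} of length $L+13$ with no
inner nodes in common. Call this graph $H$. To get $G$, attach $N$ copies
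of $B$ at each $s_i$, identifying their nodes $x$ with $s_i$. Let $w$
have one pebble on each of $u$ and $v$, and let $P$ have $N$ pebbles on
each $s_i$. We prove four claims.

\smallskip
{\em From $P$, two pebbles can be brought to any node of $G$.}
For a node in a gadget at $s_i$, the $N=2\cdot2^{L+12}$ pebbles on $s_i$
suffice. The two neighbours of $z_i$ on the cycle can put $N$ pebbles on
$z_i$. This suffices for every node on its long path except the last one,
which can get one pebble. Finally, $z_1$ and $z_3$ can be supplied
simultaneously, which gives two pebbles on $u$. The same holds for $z_2$,
$z_4$ and $v$.

\smallskip
{\em In $H$, the goal $w$ cannot be reached from $P$.}
Consider the price $p(r)=\min_i2^{d(s_i,r)}$. We have
$\ip pP=4N=\ip pw$. So a minimal solving plan would use only tight arcs,
which lead away from the $s_i$, and would leave no pebble over. No move
leaves $u$ or $v$, so exactly one move enters each. By Lemma
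\ref{lem:plan}, the plan then involves only one of $z_1,z_3$ and only one
of $z_2,z_4$. These two nodes have a common neighbour on the cycle, so
some $s_i$ is adjacent to neither. Its pebbles are left over, a
contradiction.

\smallskip
{\em In $G$, some distribution of size $4NA$ is unsolvable for $w$.}
Give each of the $4N$ gadgets a distribution of size $A$ and yield at
most one. By Lemma \ref{lem:plan}, a minimal solving plan would have no
move from $s_i$ into a gadget, because a path from there to $u$ or $v$
returns to $s_i$. So the moves in the gadgets can be played first, and
they bring at most $N$ pebbles to each $s_i$. The remaining moves take
place in $H$, which contradicts the previous claim.

\smallskip
{\em In $G$, every distribution of size $4NA$ is solvable for the goal
$P$.}
Let $h$ be the number of gadgets of yield zero. If $h=0$, each gadget
delivers a pebble and we are done. Suppose that $h\ge1$. Let $R$ be the
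number of pebbles initially on $H$, and let $E$ be the sum of $j-1$ over
the gadgets of yield $j\ge1$. Lemma \ref{lem:gadget} gives
$$4NA\le4NA-1023Uh+6UE+R,\qquad\text{so}\qquad 6E+R/U\ge1023h.$$
The nodes of $H$ are covered by four paths of length $L+14$, each
consisting of an edge $s_iz_i$ and a long path. Since $2^{L+14}=8U$, the
$R$ pebbles can bring at least $R/(8U)-4$ pebbles in total to the $s_i$.
Let every gadget deliver its yield as well, and set aside one pebble from
each gadget of positive yield. The pebbles set aside make up all but $h$
pebbles of $P$. The number of spare pebbles on the $s_i$ is at least
$$E+\frac R{8U}-4\ \ge\ \frac{1023h}8-4\ \ge\ 64h.$$
So some $s_i$ has at least $16h$ spare pebbles. The four nodes $s_i$ are
within distance four of each other, so it can supply the $h$ missing
pebbles.

\smallskip
The first and the last claim give $\pi_2(G)\le4NA$, and the third gives
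$\gamma_w>4NA$.
\end{proof}

\end{document}
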